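\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[XXX populations and flag varieties]
{A short proof that populations of the XXX Bethe equation are flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko proved that a population of solutions of the
$sl_{N+1}$ Bethe equation of XXX type is isomorphic to the variety of full
flags in a space of polynomials. We give a short self-contained proof, in
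which this space is obtained from the analogous space for $sl_N$ by solving
first order difference equations.

We also recover the relation with Schubert calculus and the $B_N$ and $C_N$
versions of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we return to the $sl_{N+1}$ Bethe equation of XXX type, system
\eqref{bethe} below. A non-degenerate solution is encoded by polynomials
$\bs y=(y_1,\dots,y_N)$ for which the equations
\[
W(y_i,\tilde y_i)(x)=T_i(x)\,y_{i-1}(x+h)\,y_{i+1}(x)
\]
have polynomial solutions $\tilde y_i$. Here $W$ is the discrete Wronskian
and the $T_i$ are given polynomials. Replacing $y_i$ by a linear combination
of $y_i$ and $\tilde y_i$ is called reproduction, and the tuples obtained by
iterating it form the population of $\bs y$. The main theorem of Mukhin and
Varchenko \cite[Theorem 4.16]{MV2} identifies the population with the flag
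variety of an $(N+1)$-dimensional space of polynomials $V$, the fundamental
space.

The difficulty lies in constructing $V$ and in showing that its Wronskians
have the required common factors. In \cite{MV2} the space is assembled by
repeated reproduction. One therefore has to know first that reproduction
preserves the Bethe equation, that almost all descendants are generic, that
fertility survives limits, and that a certain difference operator is
invariant. The proof is completed by arguments from the Gaudin case
\cite{MV1}. Another proof, valid for all simple Lie algebras, combines
reproduction with gauge classes of discrete Miura opers \cite{MV3}.

The closest work to ours is that of Li and Tarasov \cite{LT}, who construct
the space for the XXZ equation without reproduction. They adjoin basis
vectors one at a time by variation of constants. Their recursion carries a
family of auxiliary functions with three properties and requires a
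cancellation of poles at each step. The divisibility of all Wronskians is
then proved separately.

We use an induction on the rank instead. If $T_2(x)$ is replaced by
$T_2(x)y_1(x+h)$, then $(y_2,\dots,y_N)$ solves the same problem for $sl_N$.
Let $V'$ be its fundamental space. We show that the required space is
\[
V=\{u\in\C[x]\ |\ W(y_1,u)\in T_1V'\}.
\]
No denominators appear, and the divided Wronskians of the subspaces of $V$
containing $y_1$ are exactly the divided Wronskians of $V'$. Once $V$ is
known, reproduction is the operation of changing one subspace of a flag. The
four preliminary facts listed above are not needed.

Several ingredients are borrowed. Viewing the roots of one level as
inhomogeneities of the next is the idea of the nested Bethe ansatz
\cite{KR}; Pronko and Stroganov used it to study polynomial solutions for
$sl_3$ \cite{PS2}. The map $u\mapsto W(y_1,u)$ is a Darboux transformation,
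cf.\ the B\"acklund transformations of \cite{KLWZ}. Lemma \ref{sum} goes back
to \cite{PS1}, \cite{MV2}, and in this generality to \cite{LT}. From
\cite{LT} we also take the notions of admissibility and preframe, and the
device of multiplying by two coprime shifts of a polynomial to prove
divisibility. The generating morphism and its relation to reproduction are
from \cite{MV1}, \cite{MV2}. Our contribution is the inductive proof of
Proposition \ref{exist} and the resulting short route to the theorem.

Section \ref{sec2} treats $sl_2$, and Section \ref{sec3} contains the
definitions for $sl_{N+1}$. The main theorem is proved in Section
\ref{sec4}. These sections rely only on the determinant identities in
Appendix \ref{appB}. In Sections \ref{sec5} and \ref{sec6} we deduce the
results of \cite{MV2} on Schubert cells and on the types $B_N$ and $C_N$.
Examples are given in Appendix \ref{appA}.

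\section{The case of $sl_2$}\label{sec2}

Fix a non-zero $h\in\C$. The \emph{discrete Wronskian} is
\[
W(g_1,\dots,g_k)(x)=\det\big(g_i(x+(j-1)h)\big)_{i,j=1}^k ,
\]
and the empty Wronskian is $1$. Thus $W(y,u)=y(x)u(x+h)-y(x+h)u(x)$.

A non-zero polynomial $y$ is \emph{admissible} if $y(x)$ and $y(x+h)$ are
coprime. For a polynomial $f$ put
\[
R_y(f)=y(x-h)f(x)+y(x+h)f(x-h).
\]

\begin{lem}\label{sum}
Let $y$ be admissible. The equation $W(y,u)=f$ has a polynomial solution $u$
if and only if $y$ divides $R_y(f)$.
\end{lem}

\begin{proof}
Necessity follows from
\[
R_y(W(y,u))=y(x)\big(y(x-h)u(x+h)-y(x+h)u(x-h)\big).
\]
Conversely, let $y$ divide $R_y(f)$. Choose $u_0$ with
$-y(x+h)u_0\equiv f \pmod y$. Subtracting $W(y,u_0)$ from $f$, we may assume
that $y$ divides $f$. Then $y$ divides $y(x+h)f(x-h)$, so $y(x+h)$ divides
$f$ as well. Hence $f=y(x)y(x+h)g(x)$ for a polynomial $g$. Write
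$g(x)=p(x+h)-p(x)$ with a polynomial $p$. Then $f=W(y,yp)$.
\end{proof}

\section{The case of $sl_{N+1}$}\label{sec3}

\subsection{Fertile tuples and populations}
Fix non-zero polynomials $\bs T=(T_1,\dots,T_N)$. For a tuple
$\bs y=(y_1,\dots,y_N)$ of non-zero polynomials set $y_0=y_{N+1}=1$ and
\[
f_i(x)=T_i(x)\,y_{i-1}(x+h)\,y_{i+1}(x),\qquad i=1,\dots,N.
\]
The tuple is called
\begin{itemize}
\item \emph{fertile} if for each $i$ there is a polynomial $\tilde y_i$ with
$W(y_i,\tilde y_i)=f_i$;
\item \emph{admissible} if each $y_i$ is admissible;
\item \emph{generic} if it is admissible, and each $y_i$ has simple roots and
is coprime to $f_i$.
\end{itemize}
These properties depend only on the point of $\PP(\C[x])^N$ defined by
$\bs y$, and we regard tuples as such points.

If $\bs y$ is fertile, then $\tilde y_i$ is unique up to adding a multiple of
$y_i$, by Lemma \ref{degree}. The tuples obtained by replacing $y_i$ with a
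non-zero polynomial $c_1y_i+c_2\tilde y_i$, $c_1,c_2\in\C$, are the
\emph{immediate descendants} of $\bs y$ in the direction $i$. The
\emph{population} $P(\bs y)$ consists of all tuples that can be reached from
$\bs y$ by a finite chain of immediate descendants.

\subsection{Critical points}
The \emph{initial data} are complex numbers $z_s$, $b_s^{(i)}$ and dominant
integral $sl_{N+1}$ weights $\La_s$, where $s=1,\dots,n$ and $i=1,\dots,N$.
Put $\La_s^{(i)}=(\La_s,\al_i)$, where the $\al_i$ are the simple roots, and
\begin{equation}\label{T}
T_i(x)=\prod_{s=1}^n\prod_{j=1}^{\La_s^{(i)}}(x-z_s+b_s^{(i)}h+jh).
\end{equation}
The \emph{Bethe equation} for the unknowns $t^{(i)}_j$, $j=1,\dots,l_i$, is
\begin{multline}\label{bethe}
\prod_{s=1}^n\frac{t_j^{(i)}-z_s+b_s^{(i)}h+\La_s^{(i)}h}
{t_j^{(i)}-z_s+b_s^{(i)}h}\
\prod_{k=1}^{l_{i-1}}\frac{t_j^{(i)}-t_k^{(i-1)}+h}{t_j^{(i)}-t_k^{(i-1)}}\\
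\times\prod_{k\ne j}\frac{t_j^{(i)}-t_k^{(i)}-h}{t_j^{(i)}-t_k^{(i)}+h}\
\prod_{k=1}^{l_{i+1}}\frac{t_j^{(i)}-t_k^{(i+1)}}{t_j^{(i)}-t_k^{(i+1)}-h}=1.
\end{multline}
Here $l_0=l_{N+1}=0$, and the factors with $\La_s^{(i)}=0$ are omitted. A
solution is \emph{represented} by the polynomials
$y_i=\prod_j(x-t_j^{(i)})$. It is an \emph{$h$-critical point} if each $y_i$
has simple roots and is coprime to $T_i$.

\begin{lem}\label{crit}
A tuple represents an $h$-critical point if and only if it is generic and
fertile.
\end{lem}

\begin{proof}
At an $h$-critical point no numerator or denominator in \eqref{bethe}
vanishes, so the tuple is generic. For a generic tuple and $t=t_j^{(i)}$,
equation \eqref{bethe} reads
\[
-\frac{y_i(t-h)f_i(t)}{y_i(t+h)f_i(t-h)}=1 .
\]
The numerator is non-zero, so this is equivalent to $R_{y_i}(f_i)(t)=0$.
Since the roots of $y_i$ are simple, Lemma \ref{sum} finishes the proof.
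\end{proof}

\section{Fundamental space of an $sl_{N+1}$ population}\label{sec4}

In this section $T_1,\dots,T_N$ are arbitrary non-zero polynomials. Set
\[
U_k(x)=\prod_{j=1}^{k-1}\ \prod_{r=0}^{k-j-1}T_j(x+rh),\qquad k=0,\dots,N+1.
\]
Thus $U_0=U_1=1$, $U_2=T_1$, and
\begin{equation}\label{UT}
U_{i-1}(x+h)\,U_{i+1}(x)=T_i(x)\,U_i(x)\,U_i(x+h).
\end{equation}
Let $V$ be an $(N+1)$-dimensional space of polynomials. We call $\bs T$ a
\emph{preframe} of $V$ if, for each $k$, the polynomial $U_k$ divides the
Wronskian of any $k$ elements of $V$, and the Wronskian of a basis is a
constant multiple of $U_{N+1}$. We call $\bs T$ the \emph{frame} of $V$ if
each $U_k$ is a greatest common divisor of these Wronskians.

\subsection{Construction of the space}

\begin{prop}\label{exist}
Let $\bs y$ be admissible and fertile. Then there is a space $V$ with
preframe $\bs T$ and a basis $u_1,\dots,u_{N+1}$ of $V$ such that
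\[
W(u_1,\dots,u_k)=y_kU_k,\qquad k=1,\dots,N+1 .
\]
\end{prop}

\begin{proof}
We use induction on $N$. For $N=0$ take $u_1=1$. Let $N\ge1$ and write
$y=y_1$. The tuple $(y_2,\dots,y_N)$ is admissible, and it is fertile with
respect to
\[
\bs T'=\big(T_2(x)\,y(x+h),\,T_3,\dots,T_N\big).
\]
Let $V'$ and $v_1=y_2,\,v_2,\dots,v_N$ be the space and the basis given by the
induction hypothesis. The products $U'_k$ formed from $\bs T'$ satisfy
\begin{equation}\label{UU}
U'_k(x)\prod_{r=0}^{k-1}T_1(x+rh)=U_{k+1}(x)\prod_{r=1}^{k-1}y(x+rh),
\qquad k=1,\dots,N.
\end{equation}

\emph{Step 1. For each $v\in V'$ there is a polynomial $u$ with
$W(y,u)=T_1v$.}
The polynomial $y(x+h)$ divides $W(y_2,v)$: it divides $U_2'$ if $N\ge2$, and
the Wronskian is zero if $N=1$. That is,
\[
y_2(x-h)\,v(x)\equiv y_2(x)\,v(x-h)\pmod y .
\]
Now $R_y(T_1v)$ is a combination of $v(x)$ and $v(x-h)$ with polynomial
coefficients independent of $v$. Therefore, for $r=0$ and $r=1$,
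\[
y_2(x-rh)\,R_y(T_1v)\equiv v(x-rh)\,R_y(T_1y_2)\equiv0\pmod y,
\]
where the last congruence holds by fertility and Lemma \ref{sum}. Since
$y_2(x)$ and $y_2(x-h)$ are coprime, $y$ divides $R_y(T_1v)$. Lemma \ref{sum}
gives $u$.

\emph{Step 2. Wronskians containing $y$.}
Put $u_1=y$, choose $u_{j+1}$ with $W(y,u_{j+1})=T_1v_j$, and let $V$ be the
span of $u_1,\dots,u_{N+1}$. For $g\in V$ set $\bar g=W(y,g)/T_1\in V'$.
Formulas \eqref{factor}, \eqref{cond} and \eqref{UU} give
\begin{equation}\label{key}
\frac{W(y,g_1,\dots,g_k)}{U_{k+1}}=\frac{W(\bar g_1,\dots,\bar g_k)}{U'_k},
\qquad g_j\in V,\quad k=1,\dots,N .
\end{equation}
The right hand side is a polynomial, and it equals $y_{k+1}$ when
$g_j=u_{j+1}$ for all $j$. This proves the formula for the Wronskians of the
$u_i$. In particular the $u_i$ are linearly independent.

\emph{Step 3. All Wronskians.}
Let $g_1,\dots,g_k\in V$, where $2\le k\le N+1$. By \eqref{expand}, for $r=0$
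and $r=1$,
\[
y(x+rh)\,W(g_1,\dots,g_k)=\sum_{j=1}^k(-1)^{j-1}g_j(x+rh)\,
W(y,g_1,\dots,\widehat{g_j},\dots,g_k).
\]
By \eqref{key}, each term on the right is divisible by $U_k$. Since $y(x)$
and $y(x+h)$ are coprime, $U_k$ divides $W(g_1,\dots,g_k)$.
\end{proof}

\subsection{Generating morphism}
Let $V$ have preframe $\bs T$, and let $FL(V)$ be the variety of full flags
$\F=\{F_1\subset\dots\subset F_{N+1}=V\}$. Given $\F$, choose a basis with
$F_i=\langle u_1,\dots,u_i\rangle$ and $W(u_1,\dots,u_{N+1})=U_{N+1}$. The
\emph{generating morphism} $\beta:FL(V)\to\PP(\C[x])^N$ is defined by
\[
\beta(\F)=(y_1,\dots,y_N),\qquad y_i=W(u_1,\dots,u_i)/U_i .
\]
Its values lie in $\PP(\C_d[x])^N$ for large $d$, where $\C_d[x]$ is the
space of polynomials of degree at most $d$.

Let $\partial$ be the shift $g(x)\mapsto g(x+h)$. To any tuple $\bs y$ we
attach the difference operator
\[
D(\bs y)=\Big(\partial-\frac{\phi_{N+1}(x+h)}{\phi_{N+1}(x)}\Big)\cdots
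\Big(\partial-\frac{\phi_1(x+h)}{\phi_1(x)}\Big),
\qquad \phi_k=\frac{y_kU_k}{y_{k-1}U_{k-1}} .
\]
This is the operator of \cite[Section 4.2]{MV2}, where the fundamental space
is defined as its kernel in $\C[x]$.

\begin{prop}\label{flags}
Let $V$ have preframe $\bs T$.
\begin{enumerate}
\item[(a)] Each $\beta(\F)$ is fertile. Its immediate descendants in the
direction $i$ are the tuples $\beta(\F')$ with $F'_j=F_j$ for all $j\ne i$.
Its population is $\beta(FL(V))$.
\item[(b)] The morphism $\beta$ is a closed embedding.
\item[(c)] The operator $D(\beta(\F))$ does not depend on $\F$, and its
kernel in $\C[x]$ is $V$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\tilde y_i=W(u_1,\dots,u_{i-1},u_{i+1})/U_i$. Formulas
\eqref{factor}, \eqref{jacobi} and \eqref{UT} give $W(y_i,\tilde y_i)=f_i$.
Moreover,
\[
c_1y_i+c_2\tilde y_i=W(u_1,\dots,u_{i-1},c_1u_i+c_2u_{i+1})/U_i .
\]
This proves the first two claims. Elementary operations on adjacent basis
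vectors generate $GL(V)$, so one can pass from any flag to any other by
changing one subspace at a time. This proves the third.

(b) Let $X_i$ be the variety of partial flags $F_1\subset\dots\subset F_i$.
It is the projective bundle $\PP(V/F_{i-1})$ over $X_{i-1}$, and $X_0$ is a
point. The formula
\[
(u_1\wedge\dots\wedge u_{i-1})\otimes u\ \mapsto\ W(u_1,\dots,u_{i-1},u)/U_i
\]
maps the vector bundle $\det F_{i-1}\otimes V/F_{i-1}$ to the trivial bundle
with fiber $\C_d[x]$. It is injective on each fiber by Lemma \ref{degree}.
So it induces a closed embedding $X_i\to X_{i-1}\times\PP(\C_d[x])$. The
composition of these embeddings for $i=N,\dots,1$ is $\beta$.

(c) Put $L_ku=W(u_1,\dots,u_k,u)/W(u_1,\dots,u_k)$, so that $L_0u=u$ and
$\phi_k=L_{k-1}u_k$. By \eqref{factor} and \eqref{jacobi},
\[
\Big(\partial-\frac{\phi_k(x+h)}{\phi_k(x)}\Big)L_{k-1}u
=\frac{W(L_{k-1}u_k,L_{k-1}u)}{\phi_k}=L_ku .
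\]
Hence $D(\beta(\F))=L_{N+1}$. This operator does not depend on the basis of
$V$, and its kernel in $\C[x]$ is $V$ by Lemma \ref{degree}.
\end{proof}

\begin{theorem}\label{main}
Let $\bs y$ represent an $h$-critical point or, more generally, let $\bs y$
be admissible and fertile. Let $P=P(\bs y)$.
\begin{enumerate}
\item[(i)] All tuples of $P$ are fertile and have the same operator $D_P$.
The kernel $V_P$ of $D_P$ in $\C[x]$ has dimension $N+1$ and preframe
$\bs T$.
\item[(ii)] The population $P$ is a projective variety, and the generating
morphism is an isomorphism $FL(V_P)\to P$.
\item[(iii)] If $\bs y$ represents an $h$-critical point, then $\bs T$ is the
frame of $V_P$. In particular, the elements of $V_P$ have no common root.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{crit} and Proposition \ref{exist}, we have $\bs y=\beta(\F)$
for a flag in a space with preframe $\bs T$. So (i) and (ii) follow from
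Proposition \ref{flags}. In (iii), a common root of $y_i$ and $\tilde y_i$
would be a root of $f_i=W(y_i,\tilde y_i)$, which genericity excludes. Thus
$y_iU_i$ and $\tilde y_iU_i$ are two Wronskians of order $i$ with greatest
common divisor $U_i$.
\end{proof}

\section{Frames and Schubert calculus}\label{sec5}

Let $\bs T$ be given by \eqref{T}. We derive Theorems 4.12, 4.14 and 4.17 of
\cite{MV2}.

\subsection{Spaces with a given frame}

\begin{cor}\label{bij}
The map $P\mapsto V_P$ is a bijection between the populations of $h$-critical
points and the $(N+1)$-dimensional spaces of polynomials with frame $\bs T$.
\end{cor}

\begin{proof}
The map is injective by Theorem \ref{main}. Let $V$ have frame $\bs T$. By
Lemma \ref{crit} and Proposition \ref{flags}, it suffices to find a flag for
which $\beta(\F)$ is generic.

For fixed $z\in\C$, regard the value $y_i(z)$ of $W(u_1,\dots,u_i)/U_i$ as a
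polynomial function on $V^{N+1}$. It is non-zero because $\bs T$ is the
frame, and it is multilinear and alternating in $u_1,\dots,u_i$. Such a
function is irreducible. Indeed, in a factorization each $u_j$ occurs in only
one factor, and if $u_a$ and $u_b$ occurred in different factors, the product
could not vanish identically on $u_a=u_b$.

Let $i\le N$, and let $g(z)$ be one of the functions
\[
T_i(z),\quad y_{i-1}(z+h),\quad y_{i+1}(z),\quad y_i(z+h),\quad
\frac{dy_i}{dx}(z).
\]
For all but finitely many $z$, the function $y_i(z)$ does not divide $g(z)$.
The first two are non-zero and do not involve $u_i$. The third is irreducible
and involves $u_{i+1}$. For the last two, divisibility means proportionality,
which makes $z$ a root of the discrete or the ordinary Wronskian of a fixed
independent pair $y_i,\tilde y_i$.

It follows that the subset $\{y_i(z)=g(z)=0\}$ of $\C\times V^{N+1}$ has
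dimension less than $\dim V^{N+1}$. A general basis lies outside the
projections of these finitely many subsets, and so gives a generic tuple.
\end{proof}

\subsection{Ramification conditions}
Let $P$ be a population of $h$-critical points, and let $d_1<\dots<d_{N+1}$
be the degrees of the non-zero elements of $V_P$. Every flag is generated by
a basis with $\deg u_i=d_{w(i)}$ for a unique permutation $w$. The flags with
a given $w$ form a Bruhat cell. Put $l_i=\deg y_i$ and define the
\emph{weight at infinity} $\La_\infty=\sum_s\La_s-\sum_il_i\al_i$. By Lemma
\ref{degree} and \eqref{UT},
\[
(\La_\infty,\al_i)+1=\deg T_i+l_{i-1}-2l_i+l_{i+1}+1=d_{w(i+1)}-d_{w(i)} .
\]
So the tuples of $P$ with a given weight at infinity form one Bruhat cell,
and these weights form one orbit of the shifted action of the Weyl group.
Exactly one tuple has a dominant weight. That weight determines the $d_i$,
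since $d_1=l_1$. The $d_i$ specify the Schubert cell containing $V_P$ for the
filtration of $\C_d[x]$ by degree.

Define the \emph{order} of a non-zero polynomial $u$ at $z$ as the least
$p\ge0$ with $u(z+ph)\ne0$. The filtration by order is a full flag in
$\C_d[x]$. The Schubert cell containing $V_P$ for this flag is specified by
the orders that occur in $V_P$.

\begin{cor}\label{schubert}
Assume that $z_s-z_r\notin h\Z$ for $s\ne r$, and that
$b_s^{(j)}=-\sum_{i\le j}\La_s^{(i)}$. Then the orders at $z_s$ of the
non-zero elements of $V_P$ are
\[
e_k=\la_k+k-1,\qquad \la_k=\sum_{j<k}\La_s^{(j)},\qquad k=1,\dots,N+1.
\]
\end{cor}

\begin{proof}
Let $\ep_p\in V_P^*$ be the evaluation at $z_s+ph$. A number $p$ occurs as an
order if and only if $\ep_p\notin\langle\ep_0,\dots,\ep_{p-1}\rangle$. For an
integer $m\ge0$, formula \eqref{T} shows that $U_k(z_s+mh)\neq0$ exactly when
$m\ge\la_k$. Since $\bs T$ is the frame, $\ep_m,\dots,\ep_{m+k-1}$ are
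independent exactly when $m\ge\la_k$.

Thus $\ep_0,\dots,\ep_{e_k}$ span a space of dimension at least $k$. If
$e_k<p<e_{k+1}$, then $\la_k\le p-k<\la_{k+1}$, so $\ep_p$ lies in the span of
$\ep_{p-k},\dots,\ep_{p-1}$. The claim follows by induction on $k$, starting
from $e_1=0$.
\end{proof}

Under these assumptions, the populations with a given dominant weight at
infinity therefore correspond bijectively to the points with frame $\bs T$ in
an intersection of $n+1$ Schubert cells. The condition on the frame cannot be
omitted for special $z_s$, see Appendix \ref{appA}.

\section{The cases of $B_N$ and $C_N$}\label{sec6}

Put $M=2N$ for $B_N$ and $M=2N+1$ for $C_N$. Define an involution $\sigma$ of
$(M-1)$-tuples of polynomials by
\[
(\sigma\bs y)_j(x)=y_{M-j}(x+c_j),\qquad c_j=(j-M/2)h .
\]
Each $N$-tuple $\bs y$ extends uniquely to a $\sigma$-invariant tuple
$\bs y^A$. We extend $\bs T$ in the same way.

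The definitions of \cite[Sections 6, 7]{MV2} can be stated as follows. The
tuple $\bs y$ represents an $h$-critical point of type $B_N$ or $C_N$ if
$\bs y^A$ represents one for $sl_M$. A tuple $\bar{\bs y}$ is an immediate
descendant of $\bs y$ in the direction $i$ if $\bar{\bs y}^A$ is obtained
from $\bs y^A$ by $sl_M$ reproductions in the directions $i$ and $M-i$. This
means that $y_i$ is replaced by $c_1y_i+c_2\tilde y_i$, except for $i=N$ in
type $C_N$, where $y_N$ moves in what \cite{MV2} calls a $C_1$ population.

\begin{theorem}
Let $\bs y$ represent an $h$-critical point of type $B_N$ or $C_N$. The
fundamental space $V$ of $P(\bs y^A)$ has a non-degenerate bilinear form,
skew-symmetric for $B_N$ and symmetric for $C_N$, such that the first $N$
components of $\beta$ give an isomorphism from the variety of isotropic flags
in $V$ onto the population of $\bs y$.
\end{theorem}

\begin{proof}
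The polynomial $f_j$ of the tuple $\sigma\bar{\bs y}$ is the polynomial
$f_{M-j}(x+c_j)$ of $\bar{\bs y}$. So $\sigma$ exchanges reproduction in the
directions $j$ and $M-j$. Since it fixes $\bs y^A$, it preserves
$P(\bs y^A)$, and it acts on $FL(V)$ by Theorem \ref{main}.

Every element of $\bigwedge^{M-1}V\cong V^*$ is decomposable. By Lemma
\ref{degree}, the map $W/U_{M-1}$ therefore identifies $V^*$ with a space of
polynomials $V^\dagger$. The first and the last coordinates of the tuples of
$P(\bs y^A)$ fill $\PP(V)$ and $\PP(V^\dagger)$ respectively. Hence
$u(x)\mapsto u(x+c_{M-1})$ is an isomorphism $V\to V^\dagger\cong V^*$. It
defines a non-degenerate form for which $(\sigma\F)_{M-1}=F_1^\perp$.

As in Proposition \ref{flags}(a), two flags agree outside a set of positions
if and only if they are connected by reproductions in those directions. So
$(\sigma\F)_{M-i}$ depends only on $F_i$. It then lies in $\ell^\perp$ for
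every line $\ell\subset F_i$, and hence equals $F_i^\perp$. Thus the
$\sigma$-invariant flags are the isotropic ones.

Since $\sigma^2=1$, orthogonality is a symmetric relation, so the form is
symmetric or skew-symmetric. For odd $M$ it must be symmetric. For $M=2N$,
changing $F_N$ in an invariant flag gives an invariant flag. So all lines in
the non-degenerate plane $F_{N+1}/F_{N-1}$ are isotropic, and the form is
skew-symmetric.

The descendants in the direction $i$ now correspond to the isotropic flags
obtained by changing $F_i$ and $F_{M-i}$. Such changes connect all isotropic
flags, because $Sp_{2N}$ and $SO_{2N+1}$ act transitively on them and are
generated by their minimal parabolic subgroups. Finally, $\beta$ is a closed
embedding, and $\bar{\bs y}^A\mapsto\bar{\bs y}$ is an isomorphism.
\end{proof}

\appendix

\section{Examples}\label{appA}

We take $h=1$ throughout.

\emph{The inductive step.} Let $N=2$, $\bs T=(1,1)$ and $\bs y=(x,1)$. The
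reduced problem has $\bs T'=(x+1)$, and $V'$ has the basis $1$, $x(x+1)/2$.
The equations $W(x,u)=v$ for these two vectors are solved by $-1$ and
$x^2/2$. We obtain the basis $x,-1,x^2/2$ of $V=\C_2[x]$, with successive
Wronskians $x,1,1$.

\emph{Admissibility is needed.} Keep $\bs T=(1,1)$ and let $y=x(x-1)(x-2)$.
Then $W(y,x-2)=-2y(x)$ and $W(y,x)=-2y(x+1)$, so the pair $(y,y)$ is fertile.
By Lemma \ref{degree}, the only space with preframe $(1,1)$ is $\C_2[x]$,
and it does not contain $y$.

\emph{An intersection point with a base point.} Let $N=1$,
$(z_1,z_2)=(0,1/2)$ and $(\La_1^{(1)},\La_2^{(1)})=(2,1)$. The span of $x-1$
and $x(x-1)(x-2)$ has orders $0,3$ at $z_1$ and orders $0,2$ at $z_2$, as in
Corollary \ref{schubert}. All its elements vanish at $x=1$, so it does not
come from an $h$-critical point.

\section{The Wronskian identities}\label{appB}

The following facts are classical; cf.\ the appendices of \cite{MV2} and
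\cite{LT}.

\begin{lem}\label{degree}
If non-zero polynomials $g_1,\dots,g_k$ have distinct degrees
$d_1,\dots,d_k$, then $W(g_1,\dots,g_k)$ has degree $\sum_id_i-k(k-1)/2$. In
particular, polynomials are linearly independent if and only if their
Wronskian is non-zero.
\end{lem}

\begin{proof}
We have $W(g_1,\dots,g_k)=\det\big((\partial-1)^{j-1}g_i\big)$. The
coefficient in the stated degree is a non-zero multiple of
$\det\big(d_i(d_i-1)\cdots(d_i-j+2)\big)$, which is the Vandermonde
determinant of the $d_i$. Higher terms do not occur. Every finite-dimensional
space of polynomials has a basis with distinct degrees.
\end{proof}

\begin{lem}
For rational functions $f\ne0$, $g_1,\dots,g_k$, $a$, $b$, we have
\begin{gather}
W(fg_1,\dots,fg_k)=W(g_1,\dots,g_k)\prod_{r=0}^{k-1}f(x+rh),\label{factor}\\
W\big(W(f,g_1),\dots,W(f,g_k)\big)=W(f,g_1,\dots,g_k)\prod_{r=1}^{k-1}f(x+rh),
\quad k\ge1.\label{cond}
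\end{gather}
For $0\le r<k$,
\begin{equation}\label{expand}
f(x+rh)\,W(g_1,\dots,g_k)=\sum_{j=1}^k(-1)^{j-1}g_j(x+rh)\,
W(f,g_1,\dots,\widehat{g_j},\dots,g_k).
\end{equation}
Writing $\bs g$ for the possibly empty list $g_1,\dots,g_k$,
\begin{equation}\label{jacobi}
W\big(W(\bs g,a),W(\bs g,b)\big)(x)=W(\bs g)(x+h)\;W(\bs g,a,b)(x).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{factor}, take a common factor out of each column.

For \eqref{cond}, let $C_0,\dots,C_k$ be the columns of the matrix of
$W(f,g_1,\dots,g_k)$. For $r=k-1,\dots,0$, replace $C_{r+1}$ by
$f(x+rh)C_{r+1}-f(x+(r+1)h)C_r$. This multiplies the determinant by
$\prod_{r=0}^{k-1}f(x+rh)$. The first row becomes $(f,0,\dots,0)$, and the
complementary block has the entries $W(f,g_i)(x+rh)$.

For \eqref{expand}, expand the zero determinant
$\det(C_r,C_0,\dots,C_{k-1})$ along its first column.

Finally, the Desnanot--Jacobi identity for a square matrix $A$ is
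\[
|A|\,|A^{ij}_{pq}|=|A^i_p|\,|A^j_q|-|A^i_q|\,|A^j_p|,\qquad i<j,\quad p<q,
\]
where upper and lower indices mark the deleted rows and columns. Applied to
the matrix of $W(\bs g,a,b)$, its last two rows, and its first and last
columns, it gives \eqref{jacobi}.
\end{proof}

\end{document}
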